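\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\osc}{osc}

\title{Rounding on the Hypersimplex with Stretch Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correlated rounding scheme uses one random seed to round every point \(x\) of
the hypersimplex to a \(k\)-subset \(A(x)\) with marginals \(x\). We show that
Pareto order sampling, calibrated to have exact marginals, satisfies
\[
  \E|A(x)\triangle A(y)|\le 3\|x-y\|_1
\]
for all \(n\) and \(k\). The best previous constant was \(6\). Anari, Haqi, and
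Ma obtained it under a spectral conjecture, which Cesari and Colomboni later
proved. The constant \(3\) is tight for the Pareto scheme. On inputs with
\(\sum_i x_i(1-x_i)\ge v\), the same scheme has stretch at most \(2+32/v\),
whereas no scheme has stretch below \(2-2/n\) on any open set of inputs. For the
at-most-\(k\) polytope, the stretch improves from \(12\) to \(5\).
\end{abstract}

\section{Introduction}

Randomized rounding replaces a fractional solution by a random integral one
with the same mean. If the fractional solution changes over time, or if many
related solutions must be rounded together, one also wants similar inputs to
receive similar outputs. Correlated rounding achieves this by drawing the
randomness once and using it for every input.

We consider a single cardinality constraint. Write
\[
  \Delta^=_{n,k}=\Big\{x\in[0,1]^n:\sum_i x_i=k\Big\}.
\]
A \emph{correlated rounding scheme} is a random map \(A\) from \(\Delta^=_{n,k}\)
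to the \(k\)-subsets of \([n]\), jointly measurable in the seed and the input,
with \(\Pr[i\in A(x)]=x_i\). It has \emph{stretch} at most \(\alpha\) if
\(\E|A(x)\triangle A(y)|\le\alpha\|x-y\|_1\) for all \(x,y\).

For \(k=1\), stretch \(2\) is achievable \cite{KT,Hol} and is optimal as
\(n\to\infty\) \cite{BGH}. For general \(k\), Chen et al.\ \cite{Chen} obtained
\(O(\log n)\). Naor et al.\ \cite{Naor} obtained \(O(\log k)\) and asked whether
the logarithm is necessary. Anari, Haqi, and Ma \cite{AHM} analyzed a sequential
sampler for the maximum-entropy distribution. They proved stretch \(6\), assuming
a spectral bound on its covariance matrix. Cesari and Colomboni \cite{CC} first
proved stretch \(16\) unconditionally. They then established the spectral bound,
which made the constant \(6\) unconditional.

We use a different sampler. Draw independent uniforms
\(u_1,\dots,u_n\in(0,1)\). Given weights \(\lambda_i>0\), coordinate \(i\)
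\emph{arrives} at time
\[
  T_i=\frac{u_i}{(1-u_i)\lambda_i},
\]
and the output consists of the first \(k\) arrivals. This is Ros\'en's Pareto
sampling \cite{Ros}. As in the work of Aires \cite{Air}, the weights are
adjusted so that the marginals are exactly \(x\). All inputs share the same
uniforms, which survey statisticians call permanent random numbers. The sampler
is therefore classical, and our contribution is its stretch analysis.

\begin{theorem}[Exact hypersimplex]\label{thm:main}
For all \(1\le k\le n\), calibrated Pareto sampling is a correlated rounding
scheme for \(\Delta^=_{n,k}\), and
\[
  \E|A(x)\triangle A(y)|\le3\|x-y\|_1\qquad\forall x,y\in\Delta^=_{n,k}.
\]
If \(\sum_ix_i(1-x_i)\) and \(\sum_iy_i(1-y_i)\) are both at least \(v>0\), then
the constant \(3\) can be replaced by \(2+32/v\).
\end{theorem}

Let \(\Delta^\le_{n,k}=\{x\in[0,1]^n:\sum_ix_i\le k\}\). The best previous
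stretch for this polytope was \(12\) \cite{AHM,CC}.

\begin{corollary}[At most \(k\) elements]\label{cor:atmost}
There is a marginal-preserving scheme for \(\Delta^\le_{n,k}\) with stretch at
most \(5\) whose output has size \(\lfloor\|x\|_1\rfloor\) or
\(\lceil\|x\|_1\rceil\).
\end{corollary}

Both leading constants in Theorem~\ref{thm:main} are sharp in the following
senses.

\begin{proposition}[Lower bounds]\label{prop:lower}
\textup{(a)} For \(2\le k\le n-2\), calibrated Pareto sampling has stretch exactly
\(3\).
\textup{(b)} For \(1\le k<n\), every correlated rounding scheme has stretch at
least \(2-2/n\) on every nonempty relatively open subset of \(\Delta^=_{n,k}\).
\end{proposition}

The optimal universal stretch thus lies in \([2,3]\); we do not determine it.
Unlike the scheme of \cite{AHM}, ours does not in general output the
maximum-entropy distribution. We make no claim about running time.

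\paragraph{Proof idea.}
As in \cite{AHM}, we perturb the input infinitesimally. When \(\log\lambda\)
moves with velocity \(h\), coordinates \(i\) and \(j\) are exchanged at rate
\(c_{ij}|h_i-h_j|\), where \(c_{ij}\) is the density of a tie between them for
the last place. The marginals move with velocity \(Lh\), where \(L\) is the
Laplacian of \(c\). We therefore need
\[
  \sum_{i<j}c_{ij}|h_i-h_j|\le\tfrac32\|Lh\|_1.
\]
Anari, Haqi, and Ma prove this inequality for Laplacians satisfying their
spectral hypothesis, and their dynamic analysis then loses a factor of \(2\).
Order sampling has no such loss. However, its Laplacian is not the
maximum-entropy covariance matrix, so the spectral bound is unavailable.

In its place we compare the three products of edge weights on any four
vertices. We replace \(c\) by a kernel \(g\) that ignores very early and very
late ties, and we show that these products for \(g\) nearly satisfy the triangle
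inequalities. The truncation error is bounded by a second kernel \(\ell\). On
each quadruple, the slack in the four-point inequalities pays for the
contribution of \(\ell\), so truncation costs nothing in the final constant.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about weighted subsets.
Section~\ref{sec:sampler} constructs the scheme, and Section~\ref{sec:inf}
reduces its stretch to the oscillation of a potential.
Sections~\ref{sec:trunc} and~\ref{sec:four} prove the truncation and four-point
bounds, and Section~\ref{sec:static} bounds the oscillation.
Section~\ref{sec:main} proves the three results above.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Assume \(1\le k<n\) and fix \(\lambda\in(0,\infty)^n\). Let \(e_j\) be the
\(j\)th elementary symmetric polynomial, evaluated at \(\lambda\) by default and
equal to zero when \(j\) is out of range. A subscript \(-i\) deletes coordinate
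\(i\). We use Newton's inequality \(e_j^2\ge e_{j-1}e_{j+1}\). We also use
Chebyshev's association inequality: two nondecreasing functions of one real
random variable have nonnegative covariance. Write \(\partial=s\,d/ds\) and
\(\osc\psi=\max_i\psi_i-\min_i\psi_i\), and let \(\one_i\) be the \(i\)th basis
vector.

Put \(p_i(s)=\Pr[T_i\le s]=s\lambda_i/(1+s\lambda_i)\) and \(q_i=1-p_i\). Then
\(p_i=s\lambda_iq_i\) and \(\partial p_i=p_iq_i\). Let \(N(s)\) count the arrivals
by time \(s\), and define
\[
  P(s)=\Pr[N(s)=k]=\frac{e_ks^k}{\prod_i(1+s\lambda_i)},
  \qquad d\nu=P(s)\,\frac{ds}{s}.
\]
The measure \(\nu\) on \((0,\infty)\) is finite, and \(\partial\log P=k-\E N\).

\paragraph{Maximum-entropy measures.}
Given \(N(s)=k\), the set of arrivals has law
\(\mu(S)=\prod_{i\in S}\lambda_i/e_k\), whatever the value of \(s\). Let
\(m_i=\mu(i\in S)\); in general these differ from the marginals of the sampler.
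Set
\[
  t_i=\frac{e_{k-1}(\lambda_{-i})}{e_k(\lambda_{-i})},\qquad
  s_0=\frac{e_{k-1}}{e_k},\qquad s_1=\frac{e_k}{e_{k+1}}.
\]
Then \(m_i/(1-m_i)=\lambda_it_i\), that is, \(m_i=p_i(t_i)\).

By \emph{duality} we mean the substitution
\((\lambda,k,s)\mapsto(1/\lambda,n-k,1/s)\). It exchanges \(p_i\) with \(q_i\),
\(m_i\) with \(1-m_i\), and \(N\) with \(n-N\). It sends \(t_i,s_0,s_1\) to
\(1/t_i,1/s_1,1/s_0\), and it preserves \(\nu\).

\begin{lemma}[Marginals]\label{lem:marg}\leavevmode
\begin{enumerate}
\item[(a)] If \(\lambda_i\ge\lambda_j\), then
  \(1\le t_i/t_j\le\lambda_i/\lambda_j\). In particular \(m_i\ge m_j\).
\item[(b)] We have \(s_0\le t_i\le s_1\), \(\ m_is_1\le t_i\), and
  \(m_i\le\lambda_is_0\).
\item[(c)] For \(i\ne j\), we have \(\mu(i\in S,j\notin S)=m_i(1-m_j)+C_{ij}\),
  where \(C_{ij}=C_{ji}\ge0\) and \(\sum_{j\ne i}C_{ij}=m_i(1-m_i)\).
\end{enumerate}
\end{lemma}

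\begin{proof}
For \(i\neq j\), let \(e,e',e''\) be \(e_k,e_{k-1},e_{k-2}\) with both coordinates
deleted. Then
\[
  t_i=\frac{e'+\lambda_je''}{e+\lambda_je'},\qquad
  t_j=\frac{e'+\lambda_ie''}{e+\lambda_ie'}.
\]
If \(\lambda_i\ge\lambda_j\), then \(e'^2\ge ee''\) gives \(t_i\ge t_j\). Also
\(t_i/t_j\le(e+\lambda_ie')/(e+\lambda_je')\le\lambda_i/\lambda_j\). This proves
(a).

The ratio \(s_0\) is a mediant of \(t_i\) and
\(e_{k-2}(\lambda_{-i})/e_{k-1}(\lambda_{-i})\le t_i\). Hence \(s_0\le t_i\), and
duality gives \(t_i\le s_1\). The rest of (b) follows from
\(m_i=\lambda_ie_{k-1}(\lambda_{-i})/e_k\), together with
\(e_{k+1}\ge\lambda_ie_k(\lambda_{-i})\) and
\(e_{k-1}\ge e_{k-1}(\lambda_{-i})\).

In (c), \(C_{ij}=\lambda_i\lambda_j(e'^2-ee'')/e_k^2\) is minus the covariance of
the two indicators. The row sums follow from \(|S|=k\).
\end{proof}

\begin{lemma}[Arrival counts]\label{lem:count}
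Let \(\kappa(s)=\sum_jm_jq_j(s)\), and write \(s=us_0\).
\begin{enumerate}
\item[(a)] The time of the \(k\)th arrival has law \(\kappa\,d\nu\).
\item[(b)] If \(u\le1\), then \(\Pr[N\ge k]\le u\), \(\ \Pr[N\ge k+1]\le u^2\), and
  \(P(s)\le u/(1+u)\).
\item[(c)] For all \(u\), we have \(0\le k-\E N-(1-u)\kappa\le1\).
\item[(d)] If \(u\le1\), then \(\E N\le k-1+u\). This also holds when \(k=n\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the identity
\(\partial\Pr[N\ge k]=\sum_jp_jq_j\Pr[N_{-j}=k-1]=\kappa P\). Newton's inequality
gives \(\Pr[N=j+1]\le u\Pr[N=j]\) for \(j\ge k-1\), which implies (b).

Let \(m'_j\) be the marginals defined like \(m_j\), with \(k-1\) in place of
\(k\). Newton's inequality gives \(m'_j\le m_j\), and \(\sum_j(m_j-m'_j)=1\).
Since \(1-m'_j=e_{k-1}(\lambda_{-j})/e_{k-1}\), we have
\((1-m'_j)p_j=um_jq_j\). Therefore
\[
  \E N-(k-1)=\sum_j\big((1-m'_j)p_j-m'_jq_j\big)=\sum_j(um_j-m'_j)q_j.
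\]
The right side equals \(\sum_j(m_j-m'_j)q_j-(1-u)\kappa\), which gives (c). For
\(u\le1\) it is at most \(u\sum_j(m_j-m_j')q_j\le u\), which gives (d).
\end{proof}

\section{The Pareto Sampler}\label{sec:sampler}

Write \(\theta=\log\lambda\). Let \(A_\theta\) be the set of the first \(k\)
arrivals, and let \(x(\theta)\) be its marginal vector. Equivalently,
\(A_\theta\) indexes the \(k\) largest scores \(\theta_i+\xi_i\), where
\(\xi_i=\log((1-u_i)/u_i)\). For \(i\ne j\), define
\begin{equation}\label{eq:c}
  c_{ij}=\int_0^\infty p_iq_ip_jq_j\Pr[N_{-i,-j}=k-1]\,\frac{ds}s
  =\int w_{ij}\,d\nu,
  \qquad w_{ij}=\mu(i\in S,j\notin S)\,q_ip_j.
\end{equation}
The two integrands agree pointwise, so \(w_{ij}=w_{ji}>0\). Put
\(d_i=\sum_{j\ne i}c_{ij}\) and \((Lh)_i=\sum_{j\ne i}c_{ij}(h_i-h_j)\).

\begin{lemma}[Exchange rates]\label{lem:rates}
If \(\theta'=\theta+\delta h+o(\delta)\) as \(\delta\downarrow0\), then
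\[
  \E|A_{\theta'}\triangle A_\theta|=2\delta\sum_{i<j}c_{ij}|h_i-h_j|+o(\delta),
  \qquad x(\theta')=x(\theta)+\delta Lh+o(\delta).
\]
\end{lemma}

\begin{proof}
The scores are independent and have bounded densities. Hence the probability
that two different pairs each have score gap \(O(\delta)\) is \(O(\delta^2)\).
Outside this event, at most one pair changes order. The output then changes
exactly when that pair occupies ranks \(k\) and \(k+1\). The density of
\(\log T_i\) at \(\log s\) is \(p_iq_i\). By \eqref{eq:c} and dominated
convergence, \(i\) replaces \(j\) with probability
\(\delta c_{ij}(h_i-h_j)^++o(\delta)\). Summing over pairs gives both formulas.
\end{proof}

\begin{lemma}[Exactness]\label{lem:exact}
The map \(\theta\mapsto x(\theta)\) is a \(C^1\) diffeomorphism from
\(\{\theta:\sum_i\theta_i=0\}\) onto the relative interior of \(\Delta^=_{n,k}\).
\end{lemma}

\begin{proof}
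The convex function \(F(\theta)=\E\max_{|S|=k}\sum_{i\in S}(\theta_i+\xi_i)\) has
gradient \(x(\theta)\), which lies in the relative interior. By
Lemma~\ref{lem:rates} its Hessian is \(L\). This matrix is continuous in
\(\theta\) and positive definite on zero-sum vectors.

Since \(\E\xi_i=0\), Jensen's inequality gives
\(F(\theta)\ge\max_S\sum_{i\in S}\theta_i\). For a relative-interior point \(x\),
the function \(F(\theta)-\langle x,\theta\rangle\) is therefore coercive and
strictly convex on zero-sum vectors. Its minimizer is the unique solution of
\(x(\theta)=x\). The inverse function theorem completes the proof.
\end{proof}

For a relative-interior point \(x\), define \(A(x)=A_\theta\), where
\(x(\theta)=x\). For a boundary point, select the coordinates equal to \(1\) and
discard those equal to \(0\). Then apply the same construction to the remaining
coordinates, with their own \(u_i\) and the remaining quota.

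\section{Infinitesimal Disagreement}\label{sec:inf}

Call \(\psi\in\R^n\) \emph{admissible} if
\begin{equation}\label{eq:adm}
  |(L\psi)_i|\le d_i\quad\forall i,
  \qquad
  \sum_{i<j}c_{ij}(\psi_i-\psi_j)^2\le\sum_{i<j}c_{ij}|\psi_i-\psi_j|.
\end{equation}

\begin{lemma}[Reduction to potentials]\label{lem:reduce}
Let \(x,y\) be relative-interior points. Suppose that, at each point of the
segment between them, every admissible \(\psi\) has \(\osc\psi\le\alpha\). Then
\(\E|A(x)\triangle A(y)|\le\alpha\|x-y\|_1\).
\end{lemma}

\begin{proof}
Parametrize the segment linearly by \([0,1]\). At a given point let
\(h=\dot\theta\), so that \(Lh=y-x\). The vector
\(z_i=\sum_{j\neq i}c_{ij}\operatorname{sign}(h_i-h_j)\) has sum zero, so
\(z=L\psi\) for some \(\psi\). This \(\psi\) is admissible, because
\(|z_i|\le d_i\) and
\(\langle\psi,L\psi\rangle=\langle\psi,z\rangle\le\sum_{i<j}c_{ij}|\psi_i-\psi_j|\).
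Since \(Lh\) has sum zero,
\[
  2\sum_{i<j}c_{ij}|h_i-h_j|=2\langle h,z\rangle=2\langle Lh,\psi\rangle
  \le\osc\psi\cdot\|Lh\|_1\le\alpha\|x-y\|_1.
\]
By Lemma~\ref{lem:rates} and the triangle inequality, the expected distance from
\(A(x)\) is continuous along the segment and has upper right derivative at most
\(\alpha\|x-y\|_1\). The claim follows.
\end{proof}

\section{The Truncation Bound}\label{sec:trunc}

For all \(i,j\), including \(i=j\), let \(\gamma_{ij}=m_i(1-m_j)q_ip_j\). The
ratio \(\gamma_{ij}/\gamma_{ji}=t_i/t_j\) does not depend on \(s\). If \(i\ne j\)
and \(\lambda_i\ge\lambda_j\), then Lemma~\ref{lem:marg} gives
\(\gamma_{ij}\ge\gamma_{ji}\) and
\[
  0\le w_{ij}-\gamma_{ij}=C_{ij}q_ip_j\le C_{ij}\min(p_iq_i,p_jq_j).
\]
The total excess in row \(a\) is thus at most
\(m_a(1-m_a)p_aq_a=\gamma_{aa}\). So at every time \(s\),
\begin{equation}\label{eq:compare}
  \max(\gamma_{aj},\gamma_{ja})\le w_{aj}\quad(j\ne a),
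  \qquad
  \sum_{j\ne a}w_{aj}\le\sum_{j=1}^n\max(\gamma_{aj},\gamma_{ja}).
\end{equation}

Fix \(r=1/11\) and the time window \(W=[s_-,s_+]=[rs_0,s_1/r]\). Define
\[
  g_{ij}=\int_W\max(\gamma_{ij},\gamma_{ji})\,d\nu,\quad
  \ell_{ij}=\int_W\min(\gamma_{ij},\gamma_{ji})\,d\nu,\quad
  G_a=\sum_{j=1}^ng_{aj},\quad\Lambda_a=\sum_{j=1}^n\ell_{aj}.
\]
These quantities are invariant under duality.

\begin{lemma}[Boundary terms]\label{lem:boundary}
Let \(\varepsilon_a=(1-m_a)p_a(s_-)+m_aq_a(s_+)\). Then
\(\varepsilon_a\le\frac32\Lambda_a\).
\end{lemma}

\begin{proof}
By duality, assume \(m_a\ge1/2\). Put \(y=p_a(s_-)\), \(z=p_a(s_0)\), and
\(Q=(1-m_a)t_a/s_1\). Then \(y=z/(11-10z)\). Also \(z\ge1/3\), because
\(\lambda_as_0\ge m_a\).

We have \(m_aq_a(s_+)\le m_a/(\lambda_as_+)=rQ\). Lemma~\ref{lem:marg}(b) gives
\[
  (1-m_a)y\le\frac{Qy}{m_a}=Q\Big(y+\frac{y}{\lambda_at_a}\Big)\le Q(y+r).
\]
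Hence \(\varepsilon_a\le Q(y+2r)\).

Let \(T\) be the time of the \(k\)th arrival. Since
\(\min(\gamma_{aj},\gamma_{ja})\ge(t_a/s_1)\gamma_{ja}\),
Lemma~\ref{lem:count}(a) gives \(\Lambda_a\ge Q\,\E[p_a(T);T\in W]\). By
Lemma~\ref{lem:count}(b), \(T/s_0\) stochastically dominates a uniform variable
on \([0,1]\). The dual of that statement gives \(\Pr[T>s_+]\le r^2\). As \(p_a\)
is increasing and concave,
\[
  \frac{\Lambda_a}Q\ge\int_r^1p_a(us_0)\,du-r^2\ge\frac5{11}(y+z)-\frac1{121}.
\]
It now suffices to show \(77y+47\le165z\). The left side is convex in \(z\), and
the inequality holds at both endpoints \((z,y)=(1/3,1/23)\) and \((1,1)\).
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Fix a coordinate \(a\).
\begin{enumerate}
\item[(a)] We have \(d_a\le G_a+\frac3{11}\Lambda_a\).
\item[(b)] If \(z\in\R_{\ge0}^n\), \(z_a=0\), and
  \(\sum_{j\ne a}c_{aj}z_j\le d_a\), then
  \(\sum_jg_{aj}z_j\le G_a+\frac18\Lambda_a\).
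\end{enumerate}
\end{lemma}

\begin{proof}
Let \(D=\sum_{j\ne a}w_{aj}\). Split \(d_a=\int D\,d\nu\) as \(d^-+d^W+d^+\),
according to whether \(s\) lies before, in, or after \(W\). By
\eqref{eq:compare}, \(d^W\le G_a\).

Lemma~\ref{lem:marg}(c) gives \(D\le(1-m_a)p_a(\kappa+1)\). By
Lemma~\ref{lem:count}(a,b), both \(\kappa\,d\nu\) and \(d\nu\) give mass at most
\(r\) to \((0,s_-)\). Thus \(d^-\le2r(1-m_a)p_a(s_-)\). Adding the dual bound
gives \(d^-+d^+\le2r\varepsilon_a\le\frac3{11}\Lambda_a\), which proves (a).

For (b), set
\[
  \alpha_-=\frac{\int_0^{s_-}p_a\,d\nu}{\int_Wp_a\,d\nu},\qquad
  \alpha_+=\frac{\int_{s_+}^\infty q_a\,d\nu}{\int_Wq_a\,d\nu},\qquad
  D_z=\sum_{j\ne a}w_{aj}z_j.
\]
Each \(w_{aj}\) is a constant multiple of \(p_aq_j\), and also of \(q_ap_j\). So
\(D_z/p_a\) is nonincreasing and \(D_z/q_a\) is nondecreasing. Consequently
\begin{equation}\label{eq:harnack}
  (1+\alpha_-+\alpha_+)\int_WD_z\,d\nu\le\int D_z\,d\nu\le d_a.
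\end{equation}

We next bound \(d_a\) with the same prefactor. The numbers
\(m_j^\circ=\mu(j\in S\mid a\notin S)\), \(j\ne a\), sum to \(k\), and
\(D=(1-m_a)p_a\sum_{j\ne a}m_j^\circ q_j\). Since
\(\partial\log(p_aP)=q_a+k-\sum_jp_j\),
\[
  \sum_{j\ne a}m_j^\circ q_j=\partial\log(p_aP)+I,
  \qquad I=2p_a-1+\sum_{j\ne a}(1-m_j^\circ)p_j.
\]
The function \(I\) is increasing. With \(H=(1-m_a)p_aP\), we have
\(DP=\partial H+HI\) and \(H(0)=0\). Therefore
\begin{align*}
  d^-&=H(s_-)+\int_0^{s_-}HI\,\frac{ds}s
  \le H(s_-)+\alpha_-\int_WHI\,\frac{ds}s\\
  &=H(s_-)+\alpha_-\big(d^W+H(s_-)-H(s_+)\big)
  \le\alpha_-d^W+(1+\alpha_-)H(s_-).
\end{align*}
Lemma~\ref{lem:count}(b) gives \(P(s_-)\le1/12\). Adding the dual estimate for
\(d^+\), we get
\[
  d_a\le(1+\alpha_-+\alpha_+)\big(d^W+\varepsilon_a/12\big).
\]
By \eqref{eq:compare}, \eqref{eq:harnack}, and Lemma~\ref{lem:boundary},
\[
  \sum_jg_{aj}z_j\le\int_WD_z\,d\nu\le d^W+\frac{\varepsilon_a}{12}
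  \le G_a+\frac{\Lambda_a}8.\qedhere
\]
\end{proof}

\section{The Four-Point Bound}\label{sec:four}

Take four coordinates, with repetitions allowed, and label them so that
\(\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4\). Their three pairings give the
products
\[
  \sA=g_{12}g_{34},\qquad\sB=g_{13}g_{24},\qquad\sC=g_{14}g_{23}.
\]
Put \(\rho=t_3/t_2\le1\) and \(M=3.71\). Let \(\E_W\) denote expectation under
\(\nu\) restricted to \(W\) and normalized. The main estimate concerns the two
middle coordinates.

\begin{lemma}[Correlation in the window]\label{lem:corr}
\(\rho\,\E_W[q_2]\,\E_W[p_3]\le M\,\E_W[q_2p_3]\).
\end{lemma}

\begin{proof}
Let \(\widetilde\E\) be expectation under the probability measure on \(W\)
proportional to \(q_2p_3\,d\nu\). Put \(\alpha=m_3\), \(\beta=1-m_2\), and
\(\eta=\alpha+\beta\le1\). Define
\[
  \varphi=\frac{m_3}{p_3}=\alpha+(1-\alpha)\frac{t_3}s,\qquad
  \chi=\frac{1-m_2}{q_2}=\beta+(1-\beta)\frac s{t_2}.
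\]
The claim is equivalent to
\(\rho\,\widetilde\E\varphi\,\widetilde\E\chi\le M\,\widetilde\E[\varphi\chi]\).
We have
\[
  \varphi\chi=(\alpha\chi+\beta\varphi-\alpha\beta)+\rho(1-\alpha)(1-\beta)
  \ge\rho(\alpha\chi+\beta\varphi+1-\eta),
\]
because the first parenthesis is nonnegative. Let \(y\le y'\) be the two numbers
\(\widetilde\E\varphi\) and \(\widetilde\E\chi\). It suffices to prove
\begin{equation}\label{eq:goal}
  yy'\le M(\eta y+1-\eta).
\end{equation}

Let \(S_*=\frac{25}7+\frac7{25}\). We first show that
\begin{equation}\label{eq:left}
  \widetilde\E[\varphi+1/\varphi\mid s\le t_3]\le S_*.
\end{equation}
For \(s\le t_3\), use the increasing variable \(z=1/\varphi=p_3/m_3\). It
satisfies \(s/t_3\le z\le1\). Moreover \(z\ge1/12\) on \(W\), since
\(\varphi(s_-)=m_3+m_3/(r\lambda_3s_0)\le12\). Now
\[
  q_2p_3\,d\nu\ \propto\ p_2q_3\,d\nu\ \propto\ p_2\Pr[N_{-3}=k-1]\,dz.
\]
Apply Lemma~\ref{lem:count}(d) to \(\lambda_{-3}\), whose value of \(s_0\) is
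\(t_3\). It gives \(\partial\log\Pr[N_{-3}=k-1]\ge-s/t_3\) for \(s\le t_3\). So the
conditional density of \(z\) on \([1/12,1]\) has the form \(e^{-s/t_3}R(z)\), with
\(R\) nonnegative and nondecreasing. Here \(R\) includes the indicator of
\(s\ge s_-\).

The function \(f(z)=z+1/z-S_*\) is positive for \(z<7/25\) and negative on
\((7/25,1]\). Also \(1\ge e^{-s/t_3}\ge e^{-z}\ge\frac12(\frac53-z)\), where the
last step uses the tangent at \(2/3\) and \(e^{-2/3}>1/2\). Hence the conditional
mean of \(f\) is at most
\[
  R(7/25)\left[\int_{1/12}^{7/25}f(z)\,dz
  +\frac12\int_{7/25}^1f(z)\Big(\frac53-z\Big)\,dz\right].
\]
The two terms in brackets are elementary, and equal \(0.4902\ldots\) and
\(-0.5016\ldots\). This proves \eqref{eq:left}.

Jensen's inequality and \eqref{eq:left} give
\(\widetilde\E[\varphi\mid s\le t_3]\le25/7\). By duality, both conditional bounds
also hold for \(\chi\) on \(\{s\ge t_2\}\). Each of \(\varphi,\chi\) is at most
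\(1\) outside its own region, so \(y'\le25/7\).

On \(\{s\le t_3\}\) we have \(s/t_2\le1/\varphi\le1\), and therefore
\(\chi\le\eta+(1-\eta)/\varphi\). The conditional mean of \(\varphi+\chi\) there
is thus at most \((1-\eta)S_*+\frac{32}7\eta\). The same bound holds on
\(\{s\ge t_2\}\) by duality, and \(\varphi+\chi\le2\) in between. Hence
\[
  y+y'\le(1-\eta)S_*+\tfrac{32}7\eta.
\]
If \(y\le1\), then \(yy'\le\frac{25}7y\le M(\eta y+1-\eta)\). If \(y\ge1\), then
\[
  yy'\le(1-\eta)\,y(S_*-y)+\eta y\big(\tfrac{32}7-y\big)
  \le(1-\eta)\frac{S_*^2}4+\frac{25}7\eta y.
\]
Since \(25/7<S_*^2/4=3.708\ldots<M\), this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}[Four-point inequalities]\label{lem:four}
We have \(\sC\le\sB\le\sA+\sC\) and \(\sA\le M\sC\). Moreover, if one factor \(g\)
in any of the three products is replaced by the corresponding \(\ell\), the
result is at most \(\sA\).
\end{lemma}

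\begin{proof}
Let \(K_{ij}=\int_Ws\,q_iq_j\,d\nu\). Then
\[
  g_{ij}=\frac{m_im_jK_{ij}}{\min(t_i,t_j)},\qquad
  \ell_{ij}=\frac{m_im_jK_{ij}}{\max(t_i,t_j)}.
\]
Write \(K_A=K_{12}K_{34}\), \(K_B=K_{13}K_{24}\), and \(K_C=K_{14}K_{23}\). Up to
a common positive factor, \((\sA,\sB,\sC)=(\rho K_A,K_B,K_C)\).

Let \(J_j=\int_Ws^{j+1}q_1q_2q_3q_4\,d\nu\). Then
\(K_{12}=J_0+(\lambda_3+\lambda_4)J_1+\lambda_3\lambda_4J_2\), and similarly for
the other pairs. Expanding gives
\begin{align*}
  K_A-K_C&=(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)(J_0J_2-J_1^2),\\
  K_B-K_C&=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)(J_0J_2-J_1^2).
\end{align*}
By Cauchy--Schwarz \(J_0J_2\ge J_1^2\), so \(K_C\le K_B\le K_A\).
Lemma~\ref{lem:marg}(a) gives
\(\lambda_3-\lambda_4\le(\lambda_3/\lambda_2)(\lambda_2-\lambda_4)
\le\rho(\lambda_2-\lambda_4)\). Hence \(K_B-K_C\le\rho K_A\). This proves
\(\sC\le\sB\le\sA+\sC\), and also \(\rho\sB\le\sA\).

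For \(i\in\{1,2\}\) and \(j\in\{3,4\}\) we have \(\ell_{ij}\le\rho g_{ij}\). For
every pair we have \(\ell_{ij}\le g_{ij}\). The assertion about replaced factors
follows.

Finally, \(q_2/q_4\) is nonincreasing. Chebyshev's inequality, first under the
tilt by \(q_4\) and then without a tilt, gives
\[
  \frac{K_{12}}{K_{14}}=\frac{\E_W[p_1q_2]}{\E_W[p_1q_4]}\le\frac{\E_Wq_2}{\E_Wq_4},
  \qquad
  \frac{K_{34}}{K_{23}}=\frac{\E_W[p_3q_4]}{\E_W[p_3q_2]}
  \le\frac{\E_Wp_3\,\E_Wq_4}{\E_W[p_3q_2]}.
\]
Multiplying these and applying Lemma~\ref{lem:corr} yields \(\rho K_A\le MK_C\).
\end{proof}

\section{The Static Electrical Bound}\label{sec:static}

The next lemma shows that the four-point inequalities leave room for both errors
in Lemma~\ref{lem:trunc}.

\begin{lemma}[Absorbing the errors]\label{lem:absorb}
Suppose \(0<\sC\le\sB\le\sA+\sC\) and \(0<\sA\le M\sC\). For every ordering
\((X,Y,Z)\) of \((\sA,\sB,\sC)\),
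\begin{equation}\label{eq:absorb}
  \frac{(|X-Y|+Z)^2}{4Z}+\frac{\min(\sA,X)+\min(\sA,Y)}4+\frac3{44}\min(\sA,Z)
  \le X+Y.
\end{equation}
\end{lemma}

\begin{proof}
Scale so that \(\sC=1\). If \(|X-Y|\le Z\), the first term is at most
\(Z/4+3|X-Y|/4\). This settles three cases.
\begin{itemize}
\item If \(Z=\sA\), the left side is at most
  \(\sB-\frac12+\frac7{22}\sA\le\sB+1\).
\item If \(Z=\sC\) and \(\sA\le\sB\), it is at most
  \(\frac14+\frac34(\sB-\sA)+\frac12\sA+\frac3{44}\sA\le\sB\).
\item If \(Z=\sB\) and \(\sA\le1\), it is at most
  \(\frac14(1+\sA)+\frac34(1-\sA)+\frac12\sA+\frac3{44}\sA\le1+\sA\).
\end{itemize}
In the two remaining cases \(1\le\sA\le M\), and the middle term equals
\((X+Y)/4\). On this range,
\begin{equation}\label{eq:two}
  \frac{\sA^2}4+\frac3{44}\le\frac34(\sA+1),\qquad
  \frac{\sA^2}{\sA+1}+\frac3{44}(\sA+1)\le\frac34(\sA+1).
\end{equation}
The first inequality follows by convexity from the endpoints; at \(\sA=M\) it
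reads \(3.509\ldots\le3.5325\). The second follows from
\((\sA/(\sA+1))^2\le16/25<15/22\).

If \(Z=\sC\) and \(\sA\ge\sB\), the first term of \eqref{eq:absorb} is at most
\(\sA^2/4\), and the first inequality in \eqref{eq:two} suffices. If \(Z=\sB\) and
\(\sA\ge1\), it suffices to show
\[
  \frac{(\sA-1+\sB)^2}{4\sB}+\frac3{44}\sB\le\frac34(\sA+1).
\]
The left side is convex in \(\sB\in[1,\sA+1]\), and the two endpoint cases are
\eqref{eq:two}.
\end{proof}

\begin{theorem}[Oscillation bound]\label{thm:osc}
Every admissible \(\psi\) has \(\osc\psi\le3\).
\end{theorem}

\begin{proof}
Let \(\psi\) be largest at \(a\) and smallest at \(b\). By \eqref{eq:adm},
Lemma~\ref{lem:trunc}(b) applies at both coordinates:
\begin{equation}\label{eq:ends}
  \sum_ig_{ai}(\psi_a-\psi_i)\le G_a+\frac{\Lambda_a}8,\qquad
  \sum_jg_{bj}(\psi_j-\psi_b)\le G_b+\frac{\Lambda_b}8.
\end{equation}
For \((i,j)\in[n]^2\), put
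\[
  X=g_{ai}g_{bj},\qquad Y=g_{aj}g_{bi},\qquad Z=g_{ab}g_{ij},\qquad
  \delta=\psi_i-\psi_j.
\]
Then \((X,Y,Z)\) is an ordering of the products \((\sA,\sB,\sC)\) of the quadruple
\(a,b,i,j\). Unmarked sums below range over \([n]^2\). Exchanging \(i\) and \(j\)
exchanges \(X\) and \(Y\) and fixes \(\sA\). In particular
\(\sum X=\sum Y=G_aG_b\).

Multiply \(\osc\psi=(\psi_a-\psi_i)+\delta+(\psi_j-\psi_b)\) by \(X\), sum, and use
\eqref{eq:ends}. This gives
\begin{equation}\label{eq:sum}
  2G_aG_b(\osc\psi-2)\le\frac{\Lambda_aG_b+G_a\Lambda_b}4+\sum(X-Y)\delta.
\end{equation}
By Lemma~\ref{lem:four}, both \(\ell_{ai}g_{bj}\) and \(g_{ai}\ell_{bj}\) are at
most \(\min(\sA,X)\). Hence
\begin{equation}\label{eq:err}
  \Lambda_aG_b+G_a\Lambda_b\le\sum\big(\min(\sA,X)+\min(\sA,Y)\big).
\end{equation}

We turn to the last sum in \eqref{eq:sum}. We have \(g_{ij}\le c_{ij}\) for
\(i\ne j\). The second condition in \eqref{eq:adm} and Lemma~\ref{lem:trunc}(a)
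therefore give
\[
  \sum_{i\ne j}g_{ij}\big(|\delta|-\tfrac12\big)^2
  \le\sum_{i\ne j}c_{ij}\big(|\delta|-\tfrac12\big)^2
  \le\frac14\sum_id_i
  \le\sum\Big(\frac{g_{ij}}4+\frac{3\ell_{ij}}{44}\Big).
\]
By the AM--GM inequality,
\[
  (X-Y)\delta\le\frac{|X-Y|}2+\frac{(X-Y)^2}{4Z}+Z\big(|\delta|-\tfrac12\big)^2.
\]
Sum this over \(i\ne j\). The terms with \(i=j\) have \(X=Y\), and
Lemma~\ref{lem:four} gives \(g_{ab}\ell_{ij}\le\min(\sA,Z)\). We obtain
\begin{equation}\label{eq:mid}
  \sum(X-Y)\delta\le\sum\left(\frac{(|X-Y|+Z)^2}{4Z}+\frac3{44}\min(\sA,Z)\right).
\end{equation}
By \eqref{eq:err}, \eqref{eq:mid}, and Lemma~\ref{lem:absorb}, the right side of
\eqref{eq:sum} is at most \(\sum(X+Y)=2G_aG_b\). Thus \(\osc\psi\le3\).
\end{proof}

When the input has large total variance, the rows of the kernel are nearly
proportional, and no truncation is needed.

\begin{lemma}[Large variance]\label{lem:large}
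Let \(x=x(\theta)\) and \(v=\sum_ix_i(1-x_i)\). Every admissible \(\psi\) has
\(\osc\psi\le2+32/v\).
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:osc}, assume \(v\ge32\). Choose \(s_*\) with \(\E N(s_*)=k\),
and let \(\sigma^2=\sum_ip_i(s_*)q_i(s_*)\). The set of arrivals by time \(s_*\)
differs from \(A_\theta\) in \(|N(s_*)-k|\) elements. Hence
\(\|x-p(s_*)\|_1\le\sigma\), and so \(v\le\sigma^2+\sigma\). It follows that
\(\sigma^2\ge v-\sqrt v\ge0.8v\). In particular \(k,n-k\ge\sigma^2>8\).

By Lemma~\ref{lem:count}(c), \(k-\E N(s_0)\in[0,1]\). So \(s_0\le s_*\), and
\[
  1\ge k-\E N(s_0)=\Big(1-\frac{s_0}{s_*}\Big)\sum_ip_i(s_*)q_i(s_0)
  \ge\Big(1-\frac{s_0}{s_*}\Big)\sigma^2.
\]
Together with its dual, this gives \(s_0/s_1\ge(1-\sigma^{-2})^2\).

At \(s_*\) we have \(\kappa=\sum_jm_jq_j=\sum_j(1-m_j)p_j\). Averaging these two
expressions gives \(\kappa_0:=\kappa(s_0)\ge\kappa(s_*)\ge\sigma^2/2\). Let
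\(u=s/s_0\), and let \(\E_\nu\) be expectation under normalized \(\nu\). Since
\(\kappa\) is decreasing, Lemma~\ref{lem:count}(c) gives
\(\partial\log P\ge(1-u)\kappa_0\) for all \(u\). Integration by parts yields
\[
  \E_\nu[1/u]=\E_\nu[(\partial\log P)/u]\ge\kappa_0\big(\E_\nu[1/u]-1\big).
\]
Thus \(\E_\nu[s_0/s]\le(1-2\sigma^{-2})^{-1}\). By duality the same bound holds
for \(\E_\nu[s/s_1]\). The quantity \(\Gamma=(s_1/s_0)\,\E_\nu[s]\,\E_\nu[1/s]\)
therefore satisfies
\[
  1/\Gamma\ge(1-\sigma^{-2})^4(1-2\sigma^{-2})^2\ge1-8\sigma^{-2}.
\]

Consider the untruncated kernel
\[
  \hat g_{aj}=\int\max(\gamma_{aj},\gamma_{ja})\,d\nu
  =\max(1,t_a/t_j)(1-m_a)m_j\int p_aq_j\,d\nu.
\]
Three applications of Chebyshev's inequality give
\[
  \E_\nu q_j\ge\frac{\E_\nu[p_aq_j]}{\E_\nu p_a}\ge\frac{\E_\nu[sq_j]}{\E_\nu s}
  \ge\frac{\E_\nu q_j}{\E_\nu[s]\,\E_\nu[1/s]}.
\]
Let \(\pi\) be the probability vector with \(\pi_j\propto m_j\E_\nu q_j\). For
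each \(a\), the ratio \(\hat g_{aj}/\pi_j\) varies over \(j\) by a factor of at
most \(\Gamma\). Hence \(\hat g_{aj}\ge\Gamma^{-1}\pi_j\sum_i\hat g_{ai}\).

If \(a\) maximizes \(\psi\), then \eqref{eq:adm} and \eqref{eq:compare} give
\(\sum_j\hat g_{aj}(\psi_a-\psi_j)\le d_a\le\sum_j\hat g_{aj}\). So
\(\max\psi-\langle\pi,\psi\rangle\le\Gamma\). The same argument applies to
\(-\psi\). Therefore
\[
  \osc\psi\le2\Gamma\le2+\frac{16}{\sigma^2-8}\le2+\frac{32}v.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove when \(k=n\). Otherwise the marginals are exact by
Lemma~\ref{lem:exact}. For relative-interior points, combine
Lemma~\ref{lem:reduce} with Theorem~\ref{thm:osc} or Lemma~\ref{lem:large}. The
function \(\sum_ix_i(1-x_i)\) is concave, so a lower bound at the endpoints holds
on the whole segment.

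Now let \(x\) be a boundary point. Keep the calibrated parameters on its
fractional coordinates. Send \(\theta_i\to+\infty\) where \(x_i=1\) and
\(\theta_i\to-\infty\) where \(x_i=0\). Almost surely \(A_\theta=A(x)\)
eventually, and hence \(x(\theta)\to x\). Approximating \(y\) in the same way,
both bounds pass to the limit by bounded convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atmost}]
We use the dummy coordinates of \cite{AHM}. Append to \(x\) the \(k\) coordinates
\(\min\{1,(k-\|x\|_1-j+1)^+\}\), \(1\le j\le k\). Round the resulting point of
\(\Delta^=_{n+k,k}\) and discard the dummies. At most one dummy is fractional,
so the output has the required size.

Let \(\tau=\big|\|x\|_1-\|y\|_1\big|\le\|x-y\|_1\). The dummy parts of the two
inputs are at \(\ell_1\) distance \(\tau\). Because marginals are exact, the
dummies contribute at least \(\tau\) to the expected symmetric difference. The
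original coordinates therefore contribute at most
\[
  3(\|x-y\|_1+\tau)-\tau\le5\|x-y\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) By passing to a face, assume \(n=4\) and \(k=2\). Take
\(\lambda=(t^2,t,t^{-1},t^{-2})\) with \(t\to\infty\). The function \(p_iq_i\) is
within a factor \(4\) of \(\min(s\lambda_i,1/(s\lambda_i))\). Restricting
\eqref{eq:c} to \(s\in[1/t,t]\) shows that \(c_{13},c_{23},c_{24}\) are all
\(\Omega(t^{-3}\log t)\). On the other hand \(c_{14}=O(t^{-4}\log t)\), and
\[
  c_{34}=c_{12}\le\int\frac1{s\lambda_1}\,p_2q_2\,(2s\lambda_3)\,\frac{ds}s=2t^{-3}.
\]
Solve \(Lh=\one_1-\one_4\). Every potential difference is at most the effective
resistance between \(1\) and \(4\). The path \(1,3,2,4\) bounds this resistance by
\(O(t^3/\log t)\). So the currents on the edges \(12\), \(34\), and \(14\) tend to
zero, and the current on each path edge tends to one. By Lemma~\ref{lem:rates},
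the local stretch \(2\sum_{i<j}c_{ij}|h_i-h_j|/\|Lh\|_1\) tends to \(3\).

(b) Suppose a scheme has stretch \(\alpha<\infty\) on a relatively open ball. Let
\(F(x)\) be the indicator vector of \(A(x)\). Let \(\zeta\ge0\) be smooth and
compactly supported in the ball, with \(\int\zeta=1\). Apply Fatou's lemma to the
difference quotients in the directions \(\one_a-\one_b\). It shows that \(F\)
almost surely has locally bounded variation, and that
\[
  \E\int\zeta\,d\|D_{\one_a-\one_b}F\|_1\le2\alpha\qquad(a\ne b).
\]
The derivative of a finite-valued map of bounded variation consists only of its
jump part \cite[Chapter~3]{AFP}. That is, \(DF=(J\otimes z)\,\mathcal H\), where
\(\mathcal H\) is surface measure on the jump set, \(z\) is a unit normal, and
\(J\) is the difference of the values on the two sides. Since \(\sum_iJ_i=0\),
\[
  \|J\|_1\sum_{a<b}|z_a-z_b|\ge(n-1)\|J\|_1\osc z\ge2(n-1)\langle J,z\rangle.
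\]
Now \(\operatorname{div}F=\langle J,z\rangle\mathcal H\), and \(\E F(x)=x\) has
divergence \(n-1\) within the hyperplane. Integrate the last inequality against
\(\zeta\,\mathcal H\) and take expectations. This gives
\(\binom n2\cdot2\alpha\ge2(n-1)^2\), that is, \(\alpha\ge2-2/n\).
\end{proof}

\appendix
\section{Provenance}

The infinitesimal viewpoint, the use of the \(\ell_1\) length of electrical
flows, and the dummy encoding are taken from \cite{AHM}. Pareto sampling and its
calibration come from \cite{Ros,Air}. Its relation to the maximum-entropy law was
studied in \cite{BTL}. The convexity argument in Lemma~\ref{lem:exact} is
standard for additive random utility models; compare \cite{HS}. The spectral
theorem of \cite{CC} is not used. This manuscript was written by an AI system,
and its proofs and numerical constants have not been machine-checked.

\end{document}
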